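# Nearly Optimal Subspace Tracking from Highly Incomplete Data: Global Convergence of GROUSE

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of tracking a moving $r$-dimensional subspace of $\mathbb R^n$ from a stream of vectors, each entry of which is observed with probability $p$. We prove that GROUSE, the standard streaming algorithm for this problem, converges from a random start. For an incoherent subspace and white Gaussian coefficients, it needs $\tilde O(r)$ entries per vector and $\tilde O(nr\log(1/\epsilon))$ entries in total. Nothing is assumed about its iterates.

The guarantee allows the subspace to move at every time instant. At speed $\delta$ and noise level $\sigma$, the tracking error is $\tilde O\big(\delta r/p+(\delta\sigma^2n/p)^{1/3}\big)$, and we show that no algorithm can improve on this by more than logarithmic factors. Two small modifications extend the guarantee to any fixed condition number and to sparse outliers of arbitrary magnitude. All versions use $O(nr)$ memory.

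## 1 Introduction

Subspace tracking (ST) is the online form of principal components analysis. Data vectors, or frames, arrive one at a time and lie near a low-dimensional subspace that moves. The tracker must follow this subspace without storing the past. In network monitoring, recommendation and video, most entries of a frame may be missing, and some of the rest may be outliers.

GROUSE [2] was proposed in 2010 for highly incomplete frames. It is normally started at random, but whether it then converges has remained open [3, 5, 6]. Narayanamurthy and Vaswani [1] pointed out that the available guarantees concern a fixed subspace and are either asymptotic or assume properties of the intermediate estimates. Their algorithm NORST has a complete guarantee. However, it needs all but an $O(1/r)$ fraction of each frame to be observed and clean, and its subspace is piecewise constant. In this work we give a complete guarantee with about $r$ observed entries per frame and a subspace that never stops moving.

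**Notation.** We write $'$ for transpose, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|M\|_{2,\infty}$ for the largest row norm of $M$. A basis matrix has orthonormal columns. For $n\times r$ basis matrices, $\mathrm{SE}(\hat P,P)=\|(I-\hat P\hat P')P\|$. The projector onto the span of $X$ is $\Pi(X)$, and $\mathrm{orth}(X)=X(X'X)^{-1/2}$. The number of frames is $d$. We put $L=\log(nd)$, and $\tilde O$ hides powers of $L$.

**Problem setting.** We observe
$$y_t=D_t(\ell_t+v_t),\qquad \ell_t=A_ta_t,\qquad t=1,\dots,d .$$
Here $a_t\sim N(0,I_r)$ and $v_t\sim N(0,\sigma^2I_n)$. The matrix $D_t$ is diagonal with Bernoulli$(p)$ entries, and its support $\Omega_t$ is known. All these variables are independent. The $n\times r$ matrices $A_t$ are deterministic, and the nonzero eigenvalues of $\Sigma_t=A_tA_t'$ lie in $[1/f,1]$. The case $f=1$ is that of white coefficients. The goal is to track a basis matrix $P_t$ of the span of $A_t$. We write $\Pi_t=P_tP_t'$, and $P_0$ is the initial subspace.

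**Identifiability and other assumptions.** Neither the subspace nor its motion may be concentrated on a few coordinates. For all $t$ we assume
$$\|P_t\|_{2,\infty}\le\sqrt{\mu r/n},\qquad \|\Pi_t-\Pi_{t-1}\|\le\delta,\qquad \|\Pi_t-\Pi_{t-1}\|_{2,\infty}\le\delta\sqrt{\mu r/n}. \tag{1}$$
As noted in [1], a subspace that changes at every frame cannot be identified exactly. We therefore ask for the smallest achievable error.

**Contributions.**

1. We prove global linear convergence of GROUSE with missing entries, for white coefficients as in [3, 4]. The sample complexity is nearly linear in $nr$.
2. We determine the minimax tracking error up to logarithmic factors, and show that GROUSE attains it.
3. We extend the guarantee to any fixed $f$ and to outliers, with no lower bound on their magnitudes.

The main tool is a theorem on the power method with smooth perturbations (Lemma 3.4).

**Paper organization.** Sec. 2 gives the algorithm, the main result and related work. Sec. 3 proves the main result from four lemmas. Sec. 4 gives the extensions. The remaining proofs are in the appendices.

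## 2 GROUSE Algorithm and Main Result

### 2.1 The algorithm

> **Algorithm 1 (GROUSE with step size $\eta$).** For $t=1,2,\dots$, with $U=\hat P_{t-1}$:
> 1. $w\leftarrow\arg\min_w\|y_t-D_tUw\|$.
> 2. $\rho\leftarrow y_t-D_tUw$.
> 3. $\hat P_t\leftarrow\mathrm{orth}(U+\eta\rho w')$.
>
> The frame is skipped if $D_tU$ is rank deficient.

Since $U'\rho=0$, step 3 rotates $Uw$ towards $\rho$ by the angle $\arctan(\eta\|\rho\|\|w\|)$. This is the geodesic step of [2], with the step size parametrized as in [7]. A frame costs $O(nr+|\Omega_t|r^2)$ operations. A *random start* is $\hat P_0=\mathrm{orth}(Z)$, where $Z$ has i.i.d. $N(0,1/n)$ entries independent of the data.

### 2.2 Main result

**Theorem 2.1.** There are a numerical constant $c>0$ and constants $C_0>C_1$ and $n_0$, depending only on $\lceil f\rceil$, such that the following holds. Assume (1) and $n\ge n_0$. Put $\gamma=L^{-C_0}$, choose an integer $\alpha$, and run Algorithm 1 with $\eta=4f/(p\alpha)$. Suppose that

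1. (entries per frame) $pn\ge\gamma^{-2}(\mu r+n\sigma^2)$;
2. (step size) $p\alpha\ge\gamma^{-2}(\mu r+n\sigma^2)$;
3. (speed) $\delta\alpha\le\gamma$;
4. (initialization) one of the following holds:
   - (a) the start is random and $f\le1+c/L$, in which case $t_0:=\lceil5L\rceil\alpha$;
   - (b) $\mathrm{SE}(\hat P_0,P_0)\le1/2$ and $\|\hat P_0\|_{2,\infty}\le\sqrt{\mu r/n}$, in which case $t_0:=0$.

Then, with probability at least $1-(nd)^{-10}$, for all $t_0\le t\le d$,
$$\mathrm{SE}(\hat P_t,P_t)\le2^{-\lfloor(t-t_0)/\alpha\rfloor}+2\varepsilon_*,\qquad \varepsilon_*:=L^{C_1}\Big(\delta\alpha+\sigma\sqrt{\frac n{p\alpha}}\Big).$$

Taking the smallest permitted $\alpha$ gives global convergence.

**Corollary 2.2.** Let $f=1$ and $\delta=\sigma=0$. With $\tilde O(\mu r)$ or more expected entries per frame, randomly started GROUSE reaches error $\epsilon\le1/2$ after $\tilde O((\mu r/p)\log(1/\epsilon))$ frames, with the probability above.

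For $\delta>0$, take the smallest permitted $\alpha$ that is at least $(n\sigma^2/(p\delta^2))^{1/3}$.

**Corollary 2.3.** Let $e_*=\delta\mu r/p+(\delta\sigma^2n/p)^{1/3}$. Suppose that conditions 1 and 4 hold and that $e_*\le L^{-C}$ for a large enough $C$. Then the conclusion of Theorem 2.1 holds with $\varepsilon_*=\tilde O(e_*)$.

The next result applies to estimators with unlimited time and memory that are also told $P_0$.

**Theorem 2.4 (lower bound).** Let $1<f\le2$, $\delta>0$, $2\le r\le cn$ and $\mu r\ge C(r+\log n)$. Let $d\ge\max\{r/p,(n\sigma^2/(p\delta^2))^{1/3}\}$. For every estimator $\hat P_d$ there is a sequence $(A_t)$ in the above model for which
$$\big(\mathbb E\,\mathrm{SE}(\hat P_d,P_d)^2\big)^{1/2}\ge c\min\Big\{\sqrt{f-1},\ \frac{\delta r}p+\Big(\frac{\delta\sigma^2n}p\Big)^{1/3}\Big\}.$$

**Discussion.** Treat $\mu$ as polylogarithmic. An $r$-dimensional subspace has $r(n-r)$ parameters, so the sample complexity in Corollary 2.2 is nearly optimal. So is the number of entries per frame, because a frame with at most $r$ entries generically gives no update.

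Theorem 2.4 can be applied with $f=1+c/L$, where it matches Corollary 2.3. In particular, with $m=pn$ entries per frame and no noise, the speed limit for accurate tracking is $m/(nr)$ radians per frame, up to logarithmic factors.

The powers of $L$ have not been optimized. We do not analyze the greedy step size of [4]. For unmodified GROUSE from a random start, we need nearly white coefficients. Sec. 4.1 removes this restriction by changing the first $t_0$ updates.

**Related work.** Table 1 compares the guarantees.

| Result | Entries per frame | Start | Motion | Assumes properties of iterates |
|---|---|---|---|---|
| GROUSE [3] | $\tilde O(r)$ | very close | none | yes |
| GROUSE [4] | $n$ | random | none | no |
| GROUSE, $n\to\infty$ with $r$ fixed [8] | $\Theta(n)$ | correlated | none | no |
| NORST [1, 9] | $n(1-c/r)$ | cold or warm | piecewise constant | no |
| Theorem 2.1 | $\tilde O(r)$ | random | every frame | no |

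*Table 1: Guarantees for ST with missing entries.*

For undersampled frames, Zhang and Balzano [5] bound the expected improvement in one step and leave global convergence open. Later versions of NORST allow a small change at each time [10], still with almost complete frames. For fully observed frames, tracking a drifting subspace is studied in [11], which obtains a cube-root rate, and in [12].

Online matrix completion by stochastic gradient descent is analyzed from a warm start in [13]. Power iteration on zero-filled frames [14] needs no warm start, but its sampling noise does not vanish at the solution, so it does not converge linearly. GRASTA [15] is a robust variant of GROUSE for which we know of no complete guarantee.

The noisy power method of [16] allows arbitrary perturbations. It needs their component in the target subspace to be smaller than the initial overlap, which is at most about $n^{-1/2}$. Lemma 3.4 allows perturbations of size $1/\log n$, provided that their derivatives are equally small. It takes the place of the leave-one-out arguments used for random starts in problems such as phase retrieval [17].

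## 3 Proof Outline and Proof

### 3.1 Main idea of the proof

Call $\alpha$ consecutive frames an *epoch*. While the estimate is incoherent, an epoch of GROUSE is close to one step of the power method. Incoherence is preserved because each row of the estimate performs a least-mean-squares update, which satisfies a deterministic energy inequality (compare [18]).

Near the true subspace, the discrepancy from the power method is proportional to the current error. This gives linear convergence and the tracking bound.

The random start is harder. Missing entries cause a bias that depends on the current estimate, and our bound on it is far larger than the initial overlap. An arbitrary bias of this size could hold the estimate at a saddle point. We show that the derivative of the bias is also small. The effective initial overlap is then a function of the Gaussian start whose Jacobian is close to the identity. One Gaussian integration by parts shows that this overlap is unlikely to be nearly singular.

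### 3.2 Main lemmas

Constants $C$ may depend on $\lceil f\rceil$, but not on $C_0$ or $C_1$. We write $a\lesssim b$ for $a\le L^Cb$. We choose $C_1$ larger than all such exponents, then $C_0$ much larger, then $n_0$. "Whp" means with failure probability at most $(nd)^{-A}$ for every fixed $A$, once $n$ is large. Put
$$\nu_0=\mu r/n+\sigma^2,\qquad\nu=L^5\nu_0,\qquad h=\eta p .$$
Then $h\alpha=4f$ and $r\le n\nu$, and conditions 1 and 2 give
$$\nu/p\lesssim\gamma^2,\qquad\eta n\nu\lesssim\gamma^2. \tag{2}$$
Define $\|M\|_\star=\max\{\|M\|,\ \nu^{-1/2}\|M\|_{2,\infty}\}$. This norm satisfies
$$\|MN\|_\star\le\|M\|_\star\|N\|,\qquad\|(I-\Pi_t)M\|_\star\le2\|M\|_\star,\qquad\|\Pi_t-\Pi_{t-1}\|_\star\le\delta .$$

Within an epoch we omit the normalization. For an $n\times r$ matrix $X$, compute $w$ and $\rho$ as in Algorithm 1 with $X$ in place of $U$, and define
$$G_t(X)=\rho w'X'X,\qquad\bar G_t(X)=(I-\Pi(X))\Sigma_tX .$$
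Both satisfy $G(XM)=G(X)M$ for invertible $M$. Hence the recursion
$$X_t=X_{t-1}+\eta G_t(X_{t-1}),$$
started from the current basis matrix, has the same spans as Algorithm 1. Call $X$ *regular* if $\|X'X-I\|\le1/2$ and $\|\Pi(X)\|_\star\le1$. We write $\partial$ for a derivative and measure it in the operator norm induced by the Frobenius norm.

The first lemma also allows small outliers $x_t$, which are needed only in Sec. 4.2. Their supports lie in deterministic sets $\mathcal T_t$ such that
$$|\mathcal T_t|\le\gamma^2/\nu_0,\quad\text{and each index lies in at most }\gamma\alpha\text{ of any }\alpha\text{ consecutive sets.} \tag{3}$$

**Lemma 3.1 (averaging).** Fix an epoch and $0<s\le C$, and put $\omega=s+\sigma/\sqrt\nu$. Let the frames be $D_t(\ell_t+v_t)+x_t$, where $x_t$ is adapted, is supported on $\mathcal T_t\cap\Omega_t$, and satisfies $\|x_t\|_\infty\lesssim\omega\sqrt\nu$. Continue for as long as $X_{t-1}$ is regular and $\|(I-\Pi(X_{t-1}))A_t\|_\star\le s$. Put $N_t=\eta G_t-h\bar G_t$. Then, whp:

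(a) All partial sums of $N_t(X_{t-1})$ have $\star$-norm $\lesssim\gamma s+\sigma\sqrt{n/(p\alpha)}$ if every $x_t=0$, and $\lesssim\gamma\omega$ in general.

(b) For operators $J_{t-1}$ determined by the past and of norm at most $C$, all partial sums of $\partial N_t(X_{t-1})J_{t-1}$ have norm $\lesssim\gamma$.

(c) $\|X_t'X_t-I\|\lesssim\gamma$.

This is proved in Appendix B. We use it with the discrete Gronwall inequality: adding perturbations to $\alpha$ steps of $Y\mapsto Y+hg_t(Y)$, where the $g_t$ are $C$-Lipschitz, changes the solution by at most a constant times the largest partial sum of the perturbations.

**Lemma 3.2 (tracking).** Suppose that $\|(I-\Pi_\tau)\hat P_\tau\|_\star\le s$, where $\varepsilon_*\le s\le1/2$. Then, whp, $\mathrm{SE}(\hat P_t,P_t)\le2s$ for $\tau\le t\le\tau+\alpha$, and $\|(I-\Pi_{\tau+\alpha})\hat P_{\tau+\alpha}\|_\star\le s/2$.

For the random start, write $P=P_0$, $\Pi=\Pi_0$, $\theta=e^{-4f}$ and $S=\Pi+\theta(I-\Pi)$. On projectors $Q$ of rank $r$, let $\mathcal F_0(Q)$ be the projector onto the range of $SQ$. This is one step of the power method. Say that a map $\mathcal F$ is *$\varepsilon$-close at $Q$* if it is smooth near $Q$ and
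$$\|\mathcal F(Q)-\mathcal F_0(Q)\|\le\varepsilon,\qquad\|\partial\mathcal F(Q)-\partial\mathcal F_0(Q)\|\le\varepsilon .$$

**Lemma 3.3 (the first epochs).** Assume 4(a) and let $K=\lceil5L\rceil$. Let $\mathcal F_k$ be the map on projectors performed by the $k$-th epoch, and let $Q_k=\Pi(\hat P_{k\alpha})$. Whp, $\|\hat P_t\|_{2,\infty}\le\sqrt\nu/8$ for all $t\le K\alpha$. Also whp, for each $k\le K$, the map $\mathcal F_k$ is $\varepsilon$-close at every projector within Frobenius distance $(nd)^{-C}$ of $Q_{k-1}$, where $\varepsilon=C(f-1)+\tilde O(\gamma)$.

**Lemma 3.4 (smoothly perturbed power method).** Let $e^{-8}\le\theta\le e^{-4}$, $\varepsilon K\le c_0$ and $\theta^K\le c_0\kappa$, where $c_0$ is a small numerical constant. Fix maps $\mathcal F_1,\dots,\mathcal F_K$, and put $Q_0=\Pi(Z)$ and $Q_k=\mathcal F_k(Q_{k-1})$.

Call $Z$ *good* if its singular values lie in $(1/3,3)$ and each $\mathcal F_k$ is $\varepsilon$-close at $Q_{k-1}$. For a random start, let $q$ be the probability that some matrix within Frobenius distance $\varrho$ of $Z$ is not good. Then
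$$\Pr\big(\|Q_K-\Pi\|>1/4\big)\le q+C\kappa\big(nr+q\sqrt r/\varrho\big).$$

**Proof of Theorem 2.1.** Under 4(a), condition on the data. The maps $\mathcal F_k$ are then fixed and $Z$ is still Gaussian. Apply Lemma 3.4 with $\kappa=(nd)^{-15}$. Its hypothesis $\varepsilon K\le c_0$ holds if $c$ is small.

By (5) below, moving $Z$ through good matrices moves each $Q_k$ at most $C\theta^{-K}\le(nd)^C$ times as fast. So Lemma 3.3 shows that, whp, a ball of radius $\varrho=(nd)^{-C}$ about $Z$ is good, for a large enough $C$. Averaging the bound of Lemma 3.4 over the data gives $\|Q_K-\Pi_0\|\le1/4$, except with probability $(nd)^{-11}$.

The drift up to $t_0$ is at most $K\gamma$. Together with the row bound of Lemma 3.3, this gives
$$\|(I-\Pi_{t_0})\hat P_{t_0}\|_\star\le1/2. \tag{4}$$
Under 4(b), inequality (4) holds by assumption. Now apply Lemma 3.2 to successive epochs with $s_k=\max\{2^{-k-1},\varepsilon_*\}$, for $k=0,1,\dots$ ∎

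### 3.3 Proof of Lemma 3.2: tracking

Put $B_t=(I-\Pi_\tau)X_t$. Stop when $\|B_t\|_\star>1.2s$ or $\|X_t'X_t-I\|>1/L$. Until then $X_t$ is regular. The identity
$$\Pi(X)-\Pi_\tau=(I-\Pi_\tau)\Pi(X)-\Pi_\tau(I-\Pi(X))$$
gives $\|\Pi(X_{t-1})-\Pi_\tau\|_\star\le Cs$. Since $\delta\alpha\le s$, we get $\|(I-\Pi(X_{t-1}))A_t\|_\star\le Cs$. Thus Lemma 3.1 applies with $Cs$ in place of $s$.

With $X=X_{t-1}$ and $M_t=(X'X)^{-1}X'\Sigma_tX$, we have
$$B_t=B_{t-1}(I-hM_t)+h(I-\Pi_\tau)\Sigma_tX+(I-\Pi_\tau)N_t(X).$$
The middle term has $\star$-norm at most $Ch\delta\alpha$. Since $\|B_{t-1}\|\le0.6$, we have $X'\Sigma_tX\succeq(0.6/f)I$. Hence $\|I-hM_t\|\le1-h/(2f)$. Gronwall's inequality, Lemma 3.1(a) and $s\ge\varepsilon_*$ give
$$\|B_t\|_\star\le\big(1-h/(2f)\big)^{t-\tau}s+s/20 .$$
By this bound and Lemma 3.1(c), we never stop. At the end of the epoch the bound is at most $(e^{-2}+1/20)s$. Normalizing $X_t$ costs a factor $1+O(1/L)$, and replacing $\Pi_\tau$ by $\Pi_t$ costs $\delta\alpha\le s/20$. Both claims follow. ∎

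### 3.4 Proof of Lemma 3.3: the first epochs

*Incoherence.* Whp, $\|y_t\|_\infty\le L\sqrt{\nu_0}$ and $|\Omega_t|\le2pn$ for all $t$. While $\|U\|_{2,\infty}\le\sqrt\nu$, inequality (9) in Appendix B gives $U'D_tU\succeq(p/2)I$ whp. Then $\eta\|w\|^2\le2\eta\|y_t\|^2/p\le1$ by (2).

Let $u_i'$ be row $i$ of $U$. For an observed index $i$, we have $\rho_i+u_i'w=(y_t)_i$. Therefore
$$\|u_i+\eta\rho_iw\|^2\le\|u_i\|^2+\eta\big(2\rho_iu_i'w+\rho_i^2\big)\le\|u_i\|^2+\eta(y_t)_i^2 .$$
Unobserved rows do not change. Normalization multiplies on the right by $(I+\eta^2\|\rho\|^2ww')^{-1/2}$, which cannot lengthen a row.

Whp, the initial squared row norms are at most $CL^2r/n$, and each row is observed at most $2pK\alpha$ times. By induction, all squared row norms stay below $CL^3\nu_0\le\nu/64$.

*Closeness along the trajectory.* Lemma 3.1 now applies with $s=2$, and by part (c) the iterates stay regular. Compare an epoch with the flow
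$$\dot X=(I-\Pi(X))\Pi X$$
run for time $h\alpha=4f$. This flow preserves $X'X$ and carries the span of $X$ to that of $e^{4f\Pi}X$. So it induces $\mathcal F_0$.

On the set $\|X'X-I\|\le1/2$, the vector field and its derivative are bounded. Both are $C$-Lipschitz with respect to the spectral norm of $X$. They differ from $\bar G_t$ and $\partial\bar G_t$ by at most $C\|\Sigma_t-\Pi\|\le C(f-1+K\gamma)$. The Euler discretization error is $O(h)$. By Lemma 3.1(a) and Gronwall's inequality, $X_t$ stays within $\varepsilon$ of the flow.

Let $J_t$ be the Jacobian of $X_t$ with respect to the start of the epoch. It satisfies
$$J_t=J_{t-1}+h\,\partial\bar G_t(X_{t-1})J_{t-1}+\partial N_t(X_{t-1})J_{t-1}.$$
Apply Lemma 3.1(b), stopping if $\|J_t\|$ exceeds a large constant. Gronwall's inequality shows that $J_t$ stays within $C\varepsilon$ of the Jacobian of the flow. Hence we never stop, and $\|J_t\|,\|J_t^{-1}\|\le C$. Composing with $X\mapsto\Pi(X)$ and enlarging the constants in $\varepsilon$ proves closeness at $Q_{k-1}$.

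*Closeness on a ball.* On the events above, $\sigma_{\min}(D_tX_{t-1})\ge\sqrt p/2\ge1/(2\sqrt n)$. So the second derivative of $G_t$ is at most $n^C$ within distance $1/n$ of $X_{t-1}$. Count time from the start of the epoch, and let $e_t$ be the deviation of a second trajectory. Then
$$e_t=J_te_0+\sum_{j\le t}J_tJ_j^{-1}\,O\big(n^C\|e_{j-1}\|_F^2\big).$$
If $\|e_0\|_F\le(nd)^{-C'}$ with $C'$ large, induction gives $\|e_t\|_F\le C\|e_0\|_F$. The one-step Jacobians of the two trajectories then differ by at most $n^C\|e_0\|_F$. Their products differ by at most $C\alpha n^C\|e_0\|_F\le1/n\le\gamma$. ∎

### 3.5 Proof of Lemma 3.4: the smoothly perturbed power method

In Steps 1 to 3, assume that $Z$ is good.

*Step 1: a linear representation.* Define
$$M_k=\big(I+\mathcal F_k(Q_{k-1})-\mathcal F_0(Q_{k-1})\big)S,\qquad W_k=M_k\cdots M_1 .$$
Then $M_k$ is invertible and $\|M_k-S\|\le\varepsilon$. It maps the range of $Q_{k-1}$ onto that of $Q_k$, so $Q_k=\Pi(W_kZ)$.

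Let $U$ be a basis matrix, and write $SU=U^+T$ with $U^+$ a basis matrix. The derivative of $\mathcal F_0$ sends a tangent vector $\Delta\perp U$ to $(I-U^+U^{+\prime})S\Delta T^{-1}$. Hence $\|\partial\mathcal F_0\|\le1/\theta$. Since $\varepsilon K\le c_0$, the differentials with respect to $Z$ satisfy
$$\|\mathrm dQ_k\|_F\le C\theta^{-k}\|\mathrm dZ\|_F,\qquad\|\mathrm dM_k\|_F\le C\varepsilon\theta^{-(k-1)}\|\mathrm dZ\|_F. \tag{5}$$

*Step 2: the effective overlap.* We have $\|W_K-S^K\|\le2\varepsilon K$. So $\Phi=P'W_K$ is within $2\varepsilon K$ of $P'$. Define
$$\Gamma=(\Phi P)^{-1}\Phi,\qquad R=I-P\Gamma,\qquad F=\Gamma Z .$$
Then $\Gamma P=I$, and $R$ is a projection onto $\ker\Phi$ of norm at most $C$.

Every $M_k$ preserves the cone $\|\Pi z\|\ge\|(I-\Pi)z\|$. If $0\ne z\in\ker\Phi$, then $W_Kz$ is outside this cone, so every $W_kz$ is outside it. The component orthogonal to $P$ is therefore multiplied in norm by at most $\theta+2\varepsilon$ at each step. This gives
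$$\|W_kR\|\le C\theta^k,\qquad0\le k\le K. \tag{6}$$
Suppose that $\sigma_{\min}(F)\ge\kappa$. Since $Z=PF+RZ$,
$$\|W_KZF^{-1}-P\|\le\|W_KP-P\|+\|W_KRZF^{-1}\|\le2\varepsilon K+C\theta^K/\kappa .$$
For small $c_0$ this implies $\|Q_K-\Pi\|\le1/4$. It remains to show that $F$ is rarely nearly singular.

*Step 3: the Jacobian of $F$.* Differentiating $\Gamma$ gives
$$\mathrm d\Gamma=(\Phi P)^{-1}(\mathrm d\Phi)R=(\Phi P)^{-1}\sum_{k=1}^KP'M_K\cdots M_{k+1}(\mathrm dM_k)W_{k-1}R .$$
In each term, the decay in (6) cancels the growth in (5). This is where whiteness is used. We obtain $\|\mathrm d\Gamma\|_F\le C\varepsilon K\|\mathrm dZ\|_F$.

Put $V=P'Z$ and hold $(I-\Pi)Z$ fixed. Then $\mathrm dF=\mathrm dV+(\mathrm d\Gamma)Z$, and so
$$\|\partial F/\partial V-\mathrm{Id}\|\le C\varepsilon K\le1/2. \tag{7}$$

*Step 4: integration by parts.* Let $g(F)=\sum_j(\sigma_j(F)^2+\kappa^2)^{1/2}$. This is the nuclear norm of $F$ stacked on $\kappa I$, so it is smooth and convex, and $\|\nabla g\|\le1$.

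If $\sigma=\sigma_{\min}(F)\le\kappa$, the second derivative of $g$ along the corresponding singular pair is $\kappa^2(\sigma^2+\kappa^2)^{-3/2}\ge1/(3\kappa)$. The Hessian is positive semidefinite, so (7) gives, at every good $Z$,
$$\operatorname{div}_V\big[\nabla g(F)\big]=\operatorname{tr}\Big(\nabla^2g\ \frac{\partial F}{\partial V}\Big)\ge\frac12\operatorname{tr}\nabla^2g\ge\frac{\mathbf 1\{\sigma_{\min}(F)\le\kappa\}}{6\kappa}. \tag{8}$$

Let $b(Z)$ be the Frobenius distance from $Z$ to the matrices that are not good, and put $\chi=\min\{1,(2b/\varrho-1)_+\}$. This function is $(2/\varrho)$-Lipschitz and has compact support in the interior of the good set. It equals 1 with probability at least $1-q$, and its gradient vanishes almost everywhere on that event.

The entries of $V$ are i.i.d. $N(0,1/n)$ and independent of $(I-\Pi)Z$. Gaussian integration by parts gives
$$\mathbb E\operatorname{div}_V\big[\chi\nabla g(F)\big]=n\,\mathbb E\big[\chi\langle V,\nabla g(F)\rangle\big]\le3nr .$$
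The term containing $\nabla\chi$ has expectation at most $2q\sqrt r/\varrho$ in absolute value. By (8),
$$\Pr\big(\chi=1,\ \sigma_{\min}(F)\le\kappa\big)\le6\kappa\big(3nr+2q\sqrt r/\varrho\big).$$
Step 2 completes the proof. ∎

## 4 Extensions

Both extensions are proved in Appendix C.

### 4.1 A random start for any condition number

**Corollary 4.1.** Let $f$ be arbitrary, start at random, and put $t_0=\lceil5L\rceil\alpha$. For $t\le t_0$, use Oja's update on the zero-filled frames,
$$\hat P_t=\mathrm{orth}\big(\hat P_{t-1}+(\eta/p)y_ty_t'\hat P_{t-1}\big).$$
Use Algorithm 1 afterwards. Under conditions 1 to 3, the conclusion of Theorem 2.1 holds.

### 4.2 Robust subspace tracking

Now let $y_t=D_t(\ell_t+v_t+o_t)$, where $o_t$ is supported on sets $\mathcal T_t$ satisfying (3). Its values may be arbitrary functions of $(a_j,v_j,D_j)_{j\le t}$. When $n\sigma^2\le\mu r$, condition (3) allows outlier fractions of $1/(\mu r)$ per column and a constant per row, up to logarithmic factors. These are the orders allowed in [1].

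Before each update, clip all entries to $[-\zeta_0,\zeta_0]$, where $\zeta_0=L\sqrt{\nu_0}$. In epoch $k=0,1,\dots$ after $t_0$, also clean the frame as follows. The halving thresholds are borrowed from [19].

> **Cleaning step.** Put $s_k=\max\{2^{-k-1},\varepsilon_*+\sigma/\sqrt\nu\}$ and $\zeta=Ls_k\sqrt\nu$. Let $J\ge1$ be minimal with $2^J\zeta\ge\zeta+\zeta_0$. Put $\Psi=D_t-\Pi(D_t\hat P_{t-1})$ and $\hat x=0$.
>
> For $j=J,\dots,1$, replace $\hat x$ by $\Psi y_t+(D_t-\Psi)\hat x$, and then zero its entries of magnitude at most $2^j\zeta$.
>
> Pass $y_t-\hat x$ to Algorithm 1.

**Theorem 4.2.** With clipping and cleaning, Theorem 2.1 and Corollary 4.1 hold in the presence of these outliers, with $\varepsilon_*+\sigma\sqrt{n/(\mu r)}$ in place of $\varepsilon_*$ in the error bound.

Without dense noise, a subspace that moves at every frame can therefore be tracked to the nearly optimal error $\tilde O(\delta\mu r/p)$. This needs $\tilde O(\mu r)$ entries per frame, no initial estimate, and no assumption on outlier magnitudes.

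## Appendix A: Proof of Theorem 2.4

Put
$$k=\Big\lfloor\max\Big\{\frac r{2p},\Big(\frac{n\sigma^2}{p\delta^2}\Big)^{1/3}\Big\}\Big\rfloor,\qquad s=c\min\{\delta k,\sqrt{f-1}\}.$$
Then $1\le k\le d$, and either $pk\le r/2$ or $s^2pk\le n\sigma^2$.

Choose $P_0$ supported on the first $\lceil n/2\rceil$ rows, with $\|P_0\|_{2,\infty}^2\le Cr/n$. Let $B$ vanish on those rows and have i.i.d. $N(0,s^2/n)$ entries on the others. Set
$$A_t=f^{-1/2}(P_0+\beta_tB),\qquad\beta_t=(t-d+k)_+/k .$$
With probability at least $1-1/n$, we have $\|B\|\le3s$ and $\|B\|_{2,\infty}\le Cs\sqrt{(r+\log n)/n}$. On this event the eigenvalue bounds and incoherence hold. So do the drift bounds in (1). Indeed, for $A=P_0+\beta B$, the derivative of $\Pi(A)$ in $\beta$ is $(I-\Pi(A))B(A'A)^{-1}A'$ plus its transpose. This has spectral norm at most $Cs$ and row norms at most $Cs\sqrt{\mu r/n}$, and $s/k\le c\delta$.

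Reveal all the $a_t$ to the estimator. Each random row $i$ of $B$ then has a Gaussian posterior with covariance
$$\frac{s^2}n\Big(I+\frac{s^2}{nf\sigma^2}\sum_{t:\,i\in\Omega_t}\beta_t^2a_ta_t'\Big)^{-1},$$
interpreted as a limit if $\sigma=0$. Its expected trace is at least $s^2r/(2n)$. If $pk\le r/2$, this holds because the sum has expected rank at most $r/2$. If $s^2pk\le n\sigma^2$, it follows from Jensen's inequality. So every estimator $\hat B$ satisfies
$$\mathbb E\|\hat B-B\|^2\ge\mathbb E\|\hat B-B\|_F^2/r\ge s^2/5 .$$

Take $\hat B=(I-\Pi_0)\hat P_d(P_0'\hat P_d)^{-1}$, replaced by zero if it is undefined or has norm above $4s$. On the event above, $\|\hat B-B\|\le C\,\mathrm{SE}(\hat P_d,P_d)$. When $\mathrm{SE}\le cs$, this holds because $\hat B$ is a Lipschitz function of the subspace near $P_0$. Otherwise it follows from $\|\hat B-B\|\le7s$.

The complementary event contributes at most $Cs^2/\sqrt n$ to $\mathbb E\|\hat B-B\|^2$. Hence some admissible $B$ has $\mathbb E\,\mathrm{SE}^2\ge cs^2$. ∎

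## Appendix B: Proof of Lemma 3.1

The matrix Freedman inequality [20] concerns a $d_1\times d_2$ martingale whose increments have norm at most $B$ and whose two predictable quadratic variations have norm at most $V$. It states that the norm of the martingale ever exceeds $\lambda$ with probability at most $(d_1+d_2)\exp(-\lambda^2/(2V+2B\lambda/3))$. We use the following consequence.

**(F)** Suppose that $\alpha\le d$ adapted matrices $N_t$, of size at most $n^2\times n^2$, satisfy, given the past,
$$\|\mathbb EN_t\|\le b_t,\qquad\|\mathbb EN_tN_t'\|,\ \|\mathbb EN_t'N_t\|\le V,\qquad\|N_t\|\le B\text{ whp}.$$
Then, whp, all partial sums have norm $\lesssim\sum_tb_t+\sqrt{\alpha V}+B$.

To see this, truncate at $B$. By Cauchy–Schwarz, truncation changes each mean by at most $\sqrt V$ times the square root of the failure probability.

### B.1 One frame

Condition on the past and drop the index $t$. Since $G(UM)=G(U)M$, and likewise for $\bar G$, it suffices to prove the one-frame bounds at a basis matrix $U$ with $\|U\|_\star\le1$. Put $E=(I-UU')A$. Then $\|E\|_\star\le s$ and $U'E=0$.

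Apply Freedman's inequality to the independent entries of $D$. The variance parameters of $U'DU$ and $U'DE$ are at most $p\nu$ and $p\nu s^2$, and their increments are at most $\nu$ and $\nu s$. By (2), whp,
$$\|U'DU-pI\|\lesssim\gamma p,\qquad\|U'DE\|\lesssim\gamma ps,\qquad|\Omega|\le2pn,\qquad|\mathcal T\cap\Omega|\lesssim p|\mathcal T|+1. \tag{9}$$
This event depends only on $D$. Multiply $G$ and $\partial G$ by its indicator, which whp changes nothing. We suppress the indicator below. Removing it from the main terms, which are polynomial in $D$, costs less than the stated errors because $\gamma p\ge1/n$.

Let $H=(U'DU)^{-1}$, $\Xi=HU'DE$ and $\Psi=D-DUHU'D$. Then $\|\Xi\|\lesssim\gamma s$, and $\Psi\preceq D$ is a projector with $\Psi DU=0$. Write $w=w^\circ+u$ and $\rho=\rho^\circ+x-DUu$, where
$$w^\circ=(U'A+\Xi)a+HU'Dv,\qquad\rho^\circ=D(E-U\Xi)a+\Psi v,\qquad u=HU'x .$$
By (2), (3) and (9), $\|u\|\le2\sqrt\nu\|x\|_1/p\lesssim\gamma\omega$ and $\|x\|\lesssim\omega$. Given $D$, the vectors $w^\circ$ and $\rho^\circ$ are Gaussian, with
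$$\operatorname{Cov}(w^\circ)\preceq CI,\qquad\operatorname{Var}(\rho_i^\circ)\le CD_{ii}\,\omega^2\nu. \tag{10}$$

For deterministic $\Delta$ and $M$ with $\|\Delta\|_F\le1$ and $\|M\|_\star\le1$, independence gives
$$\mathbb E\|\Delta'(D-pI)M\|_F^2\le p\nu\lesssim\gamma^2p^2,\qquad\mathbb E\|\Delta'DM\|_F^2\le2p^2. \tag{11}$$
Taking $\Delta$ to be a vector shows that, for any random $\Theta$ with $\|\Theta\|\le1$,
$$\|\mathbb E[DM\Theta]\|_\star\le2p. \tag{12}$$
Bounding $\|\Delta'x\|$ by a sum over the rows in $\mathcal T\cap\Omega$ also gives
$$\mathbb E\|\Delta'x\|^2\lesssim\omega^2\nu(p^2|\mathcal T|+p)\lesssim\gamma^2\omega^2p^2. \tag{13}$$

### B.2 Parts (a) and (c)

*Mean.* Since $\Psi DU=0$, the noise contributes no bias:
$$\mathbb E[\rho^\circ w^{\circ\prime}\mid D]=D(E-U\Xi)(U'A+\Xi)' .$$
We have $\bar G(U)=EA'U$. So (12) gives $\|\mathbb E\rho^\circ w^{\circ\prime}-p\bar G\|_\star\lesssim\gamma sp$.

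Outliers add the terms $\rho^\circ u'-DUuw'+xw'$, whose means we bound in turn.

- For unit $z$, (11) gives $\mathbb E(z'\rho^\circ)^2\lesssim p^2+\sigma^2p\lesssim p^2$. Also $\mathbb E|\rho_i^\circ|\lesssim p\sqrt\nu$. Hence $\|\mathbb E\rho^\circ u'\|_\star\lesssim\gamma\omega p$.
- We have $\|\mathbb E[uw'\mid D]\|\lesssim\gamma\omega$. By (12), $\|\mathbb EDUuw'\|_\star\lesssim\gamma\omega p$.
- By (13) and Cauchy–Schwarz, $\|\mathbb Exw'\|\lesssim\gamma\omega p$. Row $i$ of $\mathbb Exw'$ has norm $\lesssim\omega p\sqrt\nu\,\mathbf 1\{i\in\mathcal T\}$. By (3), the indicator has average at most $\gamma$ over the epoch.

Since $\eta p\alpha=4f$, the total bias is $\lesssim\gamma s$ without outliers and $\lesssim\gamma\omega$ with them.

*Fluctuations.* Note that $\rho=\Psi(Ea+v+x)$. Given $D$, for unit vectors $z$ and $\tilde z$, the variables $\rho_i$, $z'\rho$ and $\tilde z'w$ have fourth-moment norms $\lesssim D_{ii}\omega\sqrt\nu$, $\lesssim\omega\|Dz\|$ and $\lesssim1$, respectively. Cauchy–Schwarz gives
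$$\|\mathbb EG'G\|\lesssim\omega^2pn\nu,\qquad\|\mathbb EGG'\|\lesssim\omega^2pr,\qquad\mathbb E\|\rho_iw\|^2\lesssim\omega^2p\nu r .$$
By (10), $\|G\|_\star\lesssim\omega n\nu$ whp. Also $\|\bar G\|_\star\le s$.

Apply (F) to the whole matrix and to each row. The fluctuation in $\star$-norm is
$$\lesssim\omega\sqrt{\frac{n\nu}{p\alpha}}+\omega\eta n\nu\ \lesssim\ \gamma s+\sigma\sqrt{\frac n{p\alpha}}\ \lesssim\ \gamma\omega .$$
This proves (a).

For (c), let $\mathcal S_t$ be the partial sums in (a), and put $Y_t=X_t-\mathcal S_t$. Then $Y_t-Y_{t-1}=h\bar G_t(X_{t-1})$, which is orthogonal to $X_{t-1}$. So $Y_t'Y_t$ changes by $O(h\|\mathcal S_{t-1}\|+h^2)$ in each step. Summing over the epoch proves (c).

### B.3 Part (b)

Let $\varphi(X)=\frac12\min_w\|y-DXw\|^2$. Then $G(X)=-\nabla\varphi(X)X'X$, so
$$\partial G(U)[\Delta]=-\nabla^2\varphi(U)[\Delta]+G(U)(\Delta'U+U'\Delta).$$
The same identity holds for $\bar G$, with $\bar\varphi(X)=\frac12\mathbb E\min_w\|\ell-Xw\|^2$. The last term inherits its mean and fluctuation bounds from B.2. It remains to treat the Hessian.

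Differentiating the normal equations gives, for $\|\Delta\|_F=1$,
$$\nabla^2\varphi[\Delta,\Delta]=\|D\Delta w\|^2-\|H^{1/2}z\|^2,\qquad z=\Delta'\rho-U'D\Delta w. \tag{14}$$
Likewise $\nabla^2\bar\varphi[\Delta,\Delta]=\mathbb E\|\Delta b\|^2-\mathbb E\|z_0\|^2$, where $b=U'\ell$ and $z_0=\Delta'Ea-U'\Delta b$.

Put $\xi=w-b=\Xi a+HU'Dv+u$. Since $\sigma^2\le\gamma^2p$, we have $\|\mathbb E[\xi\xi'\mid D]\|\lesssim\gamma^2$. Thus $\mathbb E\|D\Delta\xi\|^2\lesssim\gamma^2p$, and
$$\mathbb E\|D\Delta w\|^2=p\,\mathbb E\|\Delta b\|^2+\tilde O(\gamma p).$$
Next,
$$z-pz_0=\Delta'(D-pI)Ea-U'(D-pI)\Delta b+\Delta'Dv+\Delta'x-(\Delta'DU+U'D\Delta)\xi .$$
By (11), (13) and $\sigma^2\le\gamma^2p$, each of the five terms has mean square $\lesssim\gamma^2p^2$. Since $\|pH-I\|\lesssim\gamma$,
$$\mathbb E\|H^{1/2}z\|^2=p\,\mathbb E\|z_0\|^2+\tilde O(\gamma p).$$
The Hessians are symmetric, so $\|\mathbb E\nabla^2\varphi-p\nabla^2\bar\varphi\|\lesssim\gamma p$.

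Each of the two forms in (14) is a positive semidefinite operator $\mathcal K$ with $\|\mathbb E\mathcal K\|\lesssim p$. Its norm is at most $C\|y\|^2/p$, which has exponential tails at scale $\tilde O(n\nu)$. From $\mathcal K^2\preceq\|\mathcal K\|\mathcal K$ we get $\|\mathbb E\mathcal K^2\|\lesssim pn\nu$.

Multiplication by $J_{t-1}$ changes these bounds by a constant. By (F) and (2), the partial sums in (b) are
$$\lesssim\gamma h\alpha+\sqrt{\alpha\eta^2pn\nu}+\eta n\nu\lesssim\gamma.\qquad∎$$

## Appendix C: Proof of Extensions

### C.1 Proof of Corollary 4.1

It suffices to establish (4). We allow outliers $x_t$ as in Lemma 3.1 with $\|x_t\|_\infty\le2L\sqrt{\nu_0}$, since C.2 needs them. Let $K=\lceil5L\rceil$, $P=P_0$ and $\Pi=\Pi_0$.

*Convergence.* Epoch $k$ multiplies the estimate by $M_k=\prod_t(I+(\eta/p)y_ty_t')$, which does not depend on $Z$. By (2) and (13), $\|\mathbb Ey_ty_t'-p^2\Sigma_t\|\lesssim\gamma p^2$. The increment $(\eta/p)y_ty_t'$ has norm $\lesssim\eta n\nu$ whp and second moment $\lesssim h\eta n\nu$.

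By (F), Gronwall's inequality and the drift bound, $M_k$ is whp within $\tilde O(\gamma)$ of $\prod_t(I+h\Pi\Sigma_t\Pi)$, and all its partial products are bounded. The comparison matrix is the identity on the orthogonal complement of $P$. It expands the span of $P$ by at least $e^{3.9}$.

So each $M_k$ preserves the cone $\|(I-\Pi)z\|\le\|\Pi z\|/10$, and on this cone it expands $\|\Pi z\|$ by at least $e^{3.8}$. Define $W_K,\Phi,\Gamma,R,F$ as in Sec. 3.5. Nonzero vectors of $\ker\Phi$ never enter the cone. Hence $\|R\|\le11$ and $\|W_KR\|\le C$.

Since $\Gamma$ does not depend on $Z$, we have $\partial F/\partial V=\mathrm{Id}$. Step 4 of Sec. 3.5, with $\chi\equiv1$, gives $\sigma_{\min}(F)\ge(nd)^{-15}$ except with probability $C(nd)^{-13}$. For unit $z$,
$$W_KZF^{-1}z=W_KPz+W_KRZF^{-1}z .$$
The first vector lies in the cone and has norm at least $(nd)^{19}$. The second has norm at most $C(nd)^{15}$. Therefore $\mathrm{SE}(\hat P_{t_0},P_0)\le1/4$.

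*Incoherence.* Within an epoch, row $i$ of the unnormalized estimate $X$ has increment $(\eta/p)y_iy'X$, and $\|X\|\le C$. Stop if $\|X\|_{2,\infty}>\sqrt\nu$.

Conditional on $i\in\Omega$, we have $\mathbb E(y'Xz)^2\le Cp^2$ for unit $z$, because coordinate $i$ contributes only $\tilde O(\nu^2)$. Hence the increment has mean of norm at most $ChL\sqrt{\nu_0}$ and second moment $\lesssim\eta^2p\nu r$. Since $\|DX\|\lesssim\sqrt p$ whp, its norm is whp $\lesssim\eta\nu\sqrt n$.

By (F), a row grows by at most $CL\sqrt{\nu_0}$ per epoch. Normalization cannot lengthen it, since $\sigma_{\min}(M_k)\ge1$. After $K$ epochs, all rows have norm at most $CL^2\sqrt{\nu_0}\le\sqrt\nu/8$. So we never stop, and (4) follows. ∎

### C.2 Proof of Theorem 4.2

Whp, no entry of any $\ell_t+v_t$ exceeds $\zeta_0$ in magnitude. The clipped frame is then $D_t(\ell_t+v_t)+x_t$, where $x_t$ is supported on $\mathcal T_t\cap\Omega_t$ and $\|x_t\|_\infty\le2\zeta_0$. In the analysis, we replace the outlier by zero on any frame where this bound or the bound below fails. Whp this never happens.

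The clipped frames do not depend on $Z$. So the proofs of Lemma 3.3 and Corollary 4.1 apply unchanged and give (4).

Now consider a frame in epoch $k$ after $t_0$, before the stopping time of Sec. 3.3. Since $s_k\ge\sigma/\sqrt\nu$, we have $\omega\le Cs_k$. By (10), $\|\rho^\circ\|_\infty\le\zeta$ whp.

The entries of $D-\Psi$ are at most $2\nu/p$ in magnitude. By (3) and (9), every $z$ supported on $\mathcal T\cap\Omega$ satisfies $\|(D-\Psi)z\|_\infty\le\|z\|_\infty/8$. The vector being thresholded is
$$x+e,\qquad e=\rho^\circ+(D-\Psi)(\hat x-x).$$
At the first pass, $\|e\|_\infty\le\zeta+\zeta_0/4\le2^J\zeta$. Suppose that $\|e\|_\infty\le2^j\zeta$ at pass $j$. Then the new $\hat x$ is supported on $\mathcal T\cap\Omega$, and $\|\hat x-x\|_\infty\le2^{j+1}\zeta$. For $j\ge2$, the next error is at most $\zeta+2^{j-2}\zeta\le2^{j-1}\zeta$.

By induction, the remaining outlier $x-\hat x$ is supported on $\mathcal T\cap\Omega$ and has entries at most $4\zeta\lesssim s_k\sqrt\nu$. It is adapted, so Lemma 3.1(a) bounds the partial sums by $\tilde O(\gamma s_k)$. The proof of Lemma 3.2 therefore applies in every epoch with $s=s_k$. Since $\sigma/\sqrt\nu\le\sigma\sqrt{n/(\mu r)}$, the theorem follows. ∎
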